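# Limits of zero schemes in any codimension: formulas and sharp orders of determinacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esteves computed the limit cycle of a family of Cartier divisors that admits suitable modifications. We treat zero schemes of sections of vector bundles of any rank r, with no such assumption. We give two formulas for the limit cycle. We prove that it is determined by the equations modulo π^k exactly when k exceeds an explicit rational number θ. We also compute the limit scheme. If the special fiber is regular and r ≥ 2, this scheme is determined modulo π^k for k ≥ rθ, and the bound is optimal. The results hold in any characteristic, including mixed characteristic.

## 1. Introduction

### 1.1 Setting

Let R be a discrete valuation ring with uniformizer π and residue field κ. Let X be an excellent Noetherian scheme, flat over R, with equidimensional local rings. Write $X_\eta$ and $X_s\neq\emptyset$ for its fibers. The codimension of a point is the dimension of its local ring.

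Let σ be a section of a vector bundle E of rank r ≥ 1, with zero scheme Z and ideal I. The closure $\bar Z$ of $Z_\eta$ has ideal $J=\bigcup_n(I:\pi^n)$. The *limit scheme* is
$$\lim Z=V(J+(\pi)).$$
We write W for its support.

Call σ *admissible* if all points of W have codimension at least r in $X_s$. Equivalently, every component of $Z_\eta$ whose closure meets $X_s$ has codimension r. We always assume this, and we delete the other components of $Z_\eta$ from X. Nothing is assumed about the dimension of $Z\cap X_s$.

The *limit cycle* is
$$[\lim Z]=\sum_z e(I_z)\,[\bar z\cap X_s].$$
Here z runs over the generic points of $Z_\eta$, and e is Samuel multiplicity. If X is Cohen–Macaulay at these points, this is the fundamental cycle of lim Z, by (F2) below. That is the case when $X_s$ satisfies Serre's condition $S_r$. For r = 1, this condition says that $X_s$ has no embedded components.

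### 1.2 Previous results

**Esteves** [E, Theorem 4.1] considers an effective Cartier divisor D. He takes $X_s$ of pure dimension and without embedded components, with primary components $C_i$. He assumes identities
$$D+A_i=\nu_iX_s+B_i,\tag{1}$$
where $A_i,B_i$ are effective Cartier divisors missing the generic point of $C_i$. He concludes that
$$[\lim D]=\sum_i\big([B_i\cap C_i]-[A_i\cap C_i]\big).\tag{2}$$

In codimension one, hypothesis (1) can be removed using the tame symbol. See Kresch [Kr] and the "key formula" of the Stacks Project [St]. These results concern cycles only.

In higher codimension, the dynamic intersection theory of Lazarsfeld [La] and Fulton [F, §11.2] computes the limit cycle in a constant ambient space from the first-order deformation. It requires that deformation to meet the normal cone properly.

Other formulas concern particular kinds of families, such as dual plane curves [EMS, So] and degenerations in tropical compactifications [GLRS]. For dual curves, Sousa [So] also gives a sufficient number of terms of the family. In general, Artin–Rees arguments show that some finite order suffices, but they do not identify it.

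### 1.3 New results

Let $p:P\to X$ be the bundle of lines in E. The blow-up of X along I embeds in P. Let Y be its normalization, with finite map $q:Y\to P$, and put $\rho=pq$. Write $I\mathcal O_Y=\mathcal O_Y(-\mathcal E)$. Then $\rho^*\sigma$ is a section of $q^*\mathcal O(-1)\subset\rho^*E$ with divisor $\mathcal E$.

For each irreducible component Γ of $Y_s$, put
$$a_\Gamma=\operatorname{ord}_\Gamma\pi,\qquad b_\Gamma=\operatorname{ord}_\Gamma\mathcal E,\qquad \sigma_\Gamma=\big(\sigma^{\otimes a_\Gamma}/\pi^{b_\Gamma}\big)\big|_\Gamma .$$
The leading term $\sigma_\Gamma$ is a nonzero rational section of $q^*\mathcal O(-a_\Gamma)|_\Gamma$. Let $\Delta_\Gamma$ be the Cartier divisor on q(Γ) defined by its norm. Let $m_\Gamma$ be the generic multiplicity of the component of X over which Γ is a divisor.

Finally, define
$$\theta=\max_\Gamma\frac{b_\Gamma}{a_\Gamma},\qquad N=\min\{n\ge0:\pi^n\in I_x\text{ for all }x\in X_s\text{ of codimension}<r\text{ in }X_s\}.$$
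The integer N is finite by admissibility. Lemma 1 shows that θ ≤ N and describes θ without blowing up. Throughout, k is a positive integer.

**Theorem A (the limit cycle).**

(a) As cycles on P,
$$p^*[\lim Z]=\sum_\Gamma m_\Gamma[\Delta_\Gamma].$$

(b) Let K be the Koszul complex of σ, and let n ≥ N. At a point x of codimension r in $X_s$, the coefficient of [lim Z] is
$$\sum_j(-1)^j\,\ell\big(\pi^nH_j(K_x/\pi^{n+1}K_x)\big).$$
In particular, [lim Z] depends only on the triple (X, E, σ) modulo $\pi^{N+1}$.

Since $p^*$ is injective on cycles, (a) determines [lim Z]. Like (2), it is a sum of Cartier divisors on components of a special fiber.

**Theorem B (exact order of determinacy).**

(a) If k > θ, every section $\sigma'\equiv\sigma \pmod{\pi^k}$ is admissible, and has the same θ and the same limit cycle as σ.

(b) Suppose X is of finite type over R, κ is algebraically closed, and $X_s$ has pure dimension d ≥ r. Suppose finitely many global sections span $E(x)\oplus E(x')$ for all distinct closed points $x,x'\in X_s$. If k ≤ θ, then the admissible sections $\sigma'\equiv\sigma\pmod{\pi^k}$ have infinitely many different limit cycles.

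The spanning condition holds if X is affine, or if X is projective and E is a sum of very ample line bundles.

**Theorem C (the limit scheme).** The formula
$$\lim Z=V\big((I+(\pi^k)):\pi^{k-1}\big)\tag{3}$$
holds in each of the following cases.

(a) $X_s$ satisfies $S_r$, and k > rN.

(b) X is Gorenstein, $X_\eta$ is normal, and $(k-1)a_\Gamma\ge rb_\Gamma-c_\Gamma$ for all Γ. Here $c_\Gamma$ is the coefficient of Γ in the relative canonical divisor $K_{Y/X}$.

(c) $X_s$ is regular, k > θ, and k ≥ rθ.

In case (a), lim Z depends only on (X, E, σ) modulo $\pi^k$. In case (c), it depends only on σ modulo $\pi^k$.

For r ≥ 2, the inequalities in (c) reduce to k ≥ rθ.

**Theorem D (optimality).** For every R, every r ≥ 2 and every n ≥ 1, there is an admissible section of $\mathcal O^r$ on $\mathbb A^r_R$ with θ = n whose limit scheme is not determined modulo $\pi^{rn-1}$.

The case r = 1 of Theorem A(a) is the known tame symbol formula, and we do not claim it. What is new, to our knowledge, is the following:

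- cycle formulas in every codimension, with no nondegeneracy condition;
- a necessary and sufficient condition for determinacy of the cycle, at every order;
- the determination of the limit scheme, with the optimal uniform order in the smooth case.

Theorems B and C add to the known results even for divisors. For example, (1) gives $N=\max\nu_i$. So under Esteves's hypothesis, the entire scheme lim D is given by (3) with $k=1+\max\nu_i$.

**Sources of the methods.** Theorem A(a) applies the tame symbol on Y. Theorem A(b) combines a Bockstein argument with Serre's multiplicity formula. Theorem B(b) uses a form of MacPherson's graph construction. Theorem C uses Koszul complex techniques from Briançon–Skoda theory [Li, EL, MMRS]. Over ℂ, bounds of a similar shape (the number of equations times an order of contact at infinity) occur in polynomial membership problems [Hi, AG, AW].

## 2. Preliminaries

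We use four standard facts. Write M[g] for the kernel of g on a module M.

**(F1)** [St, Chow Homology, "A key lemma"]. Let A be a two-dimensional normal Noetherian local domain, and let g, h be nonzero elements. Then
$$\sum_{\operatorname{ht}\mathfrak q=1}\operatorname{ord}_{A/\mathfrak q}\big(g^{v_\mathfrak q(h)}/h^{v_\mathfrak q(g)}\big)=0.$$

**(F2)** [F, Lemma A.2.7 and §A.3]. Let B be a one-dimensional Noetherian local ring, M a finite module, and g an element outside the minimal primes $\mathfrak p$. Then
$$\ell(M/gM)-\ell(M[g])=\sum_{\mathfrak p}\ell(M_\mathfrak p)\,\ell(B/(\mathfrak p,g)).$$
If B is excellent, $\ell(B/(\mathfrak p,g))$ is the sum of the orders of g at the closed points of the normalization of $B/\mathfrak p$, weighted by residue degrees.

**(F3)** [F, Proposition 1.4; St, Chow Homology]. Under a finite surjection of integral schemes, the divisor of a rational function pushes forward to the divisor of its norm.

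**(F4)** [Se, Chapter IV]. The Euler characteristic of the Koszul complex of a system of parameters equals its Samuel multiplicity.

For a point y of an X-scheme of finite type, lying over x ∈ X, put
$$\delta(y)=\operatorname{trdeg}(k(y)/k(x))-\dim\mathcal O_{X,x}.$$
Since X is universally catenary with equidimensional local rings, δ drops by one under immediate specialization. It vanishes at the generic points of Y and is preserved by q. Hence y ∈ Y has codimension one if and only if δ(q(y)) = −1. In that case
$$\dim\mathcal O_{X,\rho(y)}\le r,\quad\text{with equality only if }q(y)\text{ is the generic point of its fiber of }p.\tag{4}$$

An *arc* is a morphism Spec V → X, where V is a discrete valuation ring whose valuation v satisfies 0 < v(π) < ∞. Its *center* is the image of the closed point. Write v(σ) for the least value of a coordinate of σ. Each Γ gives an arc, with $V=\mathcal O_{Y,\Gamma}$.

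**Lemma 1.** The center of each Γ has codimension less than r in $X_s$, so it is not in W. Moreover θ ≤ N, and
$$\theta=\max\{v(\sigma)/v(\pi): v\text{ an arc centered outside }W\}.$$

*Proof.* The first assertion follows from (4). It gives $b_\Gamma\le Na_\Gamma$, and it shows that the value θ is attained by an arc centered outside W.

Put $U=X\setminus\bar Z$. On $\rho^{-1}(U)$ the divisor $\mathcal E$ is supported in the special fiber, so $\mathcal E\le\theta\operatorname{div}\pi$ there. Choose n > 0 with nθ an integer. By normality, $\pi^{n\theta}\in I^n\mathcal O_Y$ over U. Since ρ is proper and surjective, an arc centered in U lifts to Y after extending its valuation ring. Therefore v(σ) ≤ θv(π). ∎

**Lemma 2.** Let (X′, E′, σ′) be another triple, with X′ as in §1.1, isomorphic to (X, E, σ) over $R/\pi^{N+1}$. Then σ′ is admissible and N′ ≤ N.

*Proof.* Let x have codimension less than r in $X_s$. Then $\pi^N\in I'_x+(\pi^{N+1})$. Since π lies in the maximal ideal, $\pi^N\in I'_x$. In particular x ∉ W′. ∎

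## 3. Proof of Theorem A

### Part (a)

Let H run over the components of $\mathcal E$ not contained in $Y_s$. At each codimension-two point of Y, apply (F1) to π and a local equation of $\mathcal E$. On each connected component of Y this gives
$$\sum_\Gamma[\operatorname{div}\sigma_\Gamma]=\sum_H\operatorname{ord}_H(\mathcal E)\,[\operatorname{div}(\pi|_H)].\tag{5}$$
Multiply (5) by the generic multiplicity of the corresponding component of X, add over the components, and apply $q_*$. By (F3), the left side becomes $\sum m_\Gamma[\Delta_\Gamma]$.

The generic point of H lies over $Z_\eta$, whose points have codimension at least r. By (4), it lies over a generic point z of $Z_\eta$, and $q(H)=p^{-1}(\bar z)$. Let $f_H$ be the degree of H over q(H), and define $m_H$ in the same way as $m_\Gamma$. By (F3), the right side becomes
$$\sum_z\Big(\sum_{H\text{ over }z}m_Hf_H\operatorname{ord}_H\mathcal E\Big)\,p^*[\bar z\cap X_s].$$

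It remains to identify the inner sum. The ideal $I_z$ is generated by a system of parameters. So the exceptional divisor of its blow-up, $\operatorname{Proj}\operatorname{gr}_{I_z}\mathcal O_{X,z}$, has support $\mathbb P^{r-1}_{k(z)}$. Its Hilbert polynomial shows that its generic length is $e(I_z)$.

Let B be the local ring of the blow-up at that generic point. It has dimension one, and IB is generated by a nonzerodivisor. By (F2), the inner sum equals $\ell(B/IB)=e(I_z)$. ∎

### Part (b)

Localize at x. Put
$$H_j=H_j(K),\qquad M_j=\pi^nH_j,\qquad Q_j=H_j(K/\pi^{n+1}K).$$
The ideal I kills $H_j$, and n ≥ N. So the support of $M_j$ meets the special fiber at most in x. Its other points are generic points z of $Z_\eta$.

Flatness gives exact sequences
$$0\to H_j/\pi^{n+1}H_j\to Q_j\xrightarrow{\ \partial\ }H_{j-1}[\pi^{n+1}]\to0.$$
We claim that they restrict to exact sequences
$$0\to M_j/\pi M_j\to\pi^nQ_j\to M_{j-1}[\pi]\to0.$$
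Only exactness in the middle needs proof. Represent an element of $Q_j$ by a chain u with $du=\pi^{n+1}w$. If $\partial(\pi^nu)=0$, then $\pi^nw=du'$ for some u′. Then u − πu′ is a cycle of K, and $\pi^nu\equiv\pi^n(u-\pi u')$ modulo $\pi^{n+1}$. This proves the claim.

The modules $\pi^nQ_j$ therefore have finite length. By (F2) and (F4),
$$\begin{aligned}\sum_j(-1)^j\ell(\pi^nQ_j)&=\sum_j(-1)^j\big(\ell(M_j/\pi M_j)-\ell(M_j[\pi])\big)\\&=\sum_z\sum_j(-1)^j\ell(H_{j,z})\,\ell(\mathcal O_{\bar z,x}/\pi)\\&=\sum_ze(I_z)\,\ell(\mathcal O_{\bar z,x}/\pi).\end{aligned}$$
This is the required coefficient. The last assertion follows from Lemma 2, taking n = N. ∎

### Recovering Esteves's theorem

The coefficients in (2) at a codimension-one point x of $X_s$ are lengths. They can be computed in the completion of $\mathcal O_{X,x}$. This ring is excellent and Cohen–Macaulay, so our standing hypotheses cost nothing.

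For r = 1 we have P = X, and Y is the normalization of X. By (1), $\sigma=\pi^{\nu_i}u_i$, where $u_i$ is a meromorphic section with divisor $B_i-A_i$.

Suppose Γ lies over a generic point ξ of $C_i$, with residue degree $f_\Gamma$. Then $\sigma_\Gamma=u_i^{a_\Gamma}$, so $\Delta_\Gamma=a_\Gamma f_\Gamma\operatorname{div}(u_i|_{\bar\xi})$. By (F2),
$$\sum_{\Gamma\text{ over }\xi}m_\Gamma a_\Gamma f_\Gamma=\ell(\mathcal O_{C_i,\xi}).$$
Applying (F2) on $C_i$ now turns Theorem A(a) into (2).

## 4. Proof of Theorem B

### Part (a)

By Lemma 1, every arc centered outside W satisfies
$$v(\sigma'-\sigma)\ge kv(\pi)>v(\sigma),\qquad\text{hence}\qquad v(\sigma')=v(\sigma)<\infty.\tag{6}$$
Every point of W′ is the center of an arc on which σ′ vanishes identically. So W′ ⊂ W, and σ′ is admissible.

The components of $Y'_s$ have centers of codimension less than r in $X_s$, hence outside W. Thus (6) gives θ′ ≤ θ < k. We may now exchange σ and σ′, which gives W′ = W and θ′ = θ.

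We next match the terms of Theorem A(a) for the two sections. Fix Γ and put $V=\mathcal O_{Y,\Gamma}$. Its fraction field is the function field of a component of X. So Spec V → X lifts uniquely to Y′. Let y′ be the image of the closed point.

Choose g ∈ V with $v(g)=b_\Gamma$. By (6), the vectors σ/g and σ′/g have the same nonzero reduction. Hence the two maps Spec V → P defined by σ and σ′ agree on the residue field of V. In particular δ(q′(y′)) = −1. So y′ is the generic point of a component Γ′ of $Y'_s$.

The ring V dominates the discrete valuation ring $\mathcal O_{Y',\Gamma'}$ and has the same fraction field. The two rings are therefore equal. By symmetry, Γ ↦ Γ′ is a bijection. It preserves a, b, m, the subvariety q(Γ), and the extension k(Γ)/k(q(Γ)).

It also preserves the leading term, which is the reduction of
$$(g^{a_\Gamma}/\pi^{b_\Gamma})\,(\sigma/g)^{\otimes a_\Gamma}.$$
Thus $\Delta_{\Gamma'}=\Delta_\Gamma$, and Theorem A(a) gives [lim Z′] = [lim Z]. ∎

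### Part (b)

Let G be the closure, in the total space of E, of the graph of $\sigma/\pi^k$ over $X_\eta$. Its generic points have δ = 0. For a point y of the special fiber, $\dim\bar y=\delta(y)+d+1$. So $G_s$ has pure dimension d.

Choose Γ with $b_\Gamma\ge ka_\Gamma$. Then $\sigma/\pi^k$ is regular on $\operatorname{Spec}\mathcal O_{Y,\Gamma}$. So the image Σ of $G_s\to X_s$ contains the center of Γ. By Lemma 1, the constructible set Σ has dimension greater than d − r.

Limit cycles have dimension d − r. It therefore suffices to show that every closed point x ∈ Σ lies in the limit of some admissible $\sigma'\equiv\sigma\pmod{\pi^k}$.

Choose a closed point $e\in G_s$ over x. Let $\tau_1,\dots,\tau_h$ be the given sections, and put $\tau_c=\sum c_i\tau_i|_{X_s}$ for $c\in\kappa^h$. Let Λ be the affine space of those c with $\tau_c(x)=e$.

For a closed point $e'\in G_s$ over x′ ≠ x, the condition $\tau_c(x')=e'$ has codimension r in Λ. Counting dimensions, and using d ≥ r, we get for general c ∈ Λ
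$$\dim\tau_c^{-1}(G_s)\le d-r.\tag{7}$$

Lift such a c to $R^h$, obtaining a section τ. Put $\sigma'=\sigma-\pi^k\tau$ and $T=\tau^{-1}(G)$. Then $T_\eta=Z'_\eta$ as sets, and $x\in T_s$.

Now T ≅ G ∩ τ(X) is locally cut out in G by r equations. So its generic points have δ ≥ −r. A component of T inside $X_s$ would have dimension at least d − r + 1, contradicting (7). Hence T is the closure of $T_\eta$, and $W'=T_s$. By (7), σ′ is admissible, and x ∈ W′. ∎

## 5. Proof of Theorem C

Put M = k − 1. It suffices to prove
$$\pi^MJ\subset I.\tag{8}$$
Indeed, (8) gives $J+(\pi)\subset(I+(\pi^{M+1})):\pi^M$. Conversely, if $\pi^Mh-\pi^{M+1}g\in I$, then h − πg ∈ J. This yields (3).

The determinacy statements follow by applying (3) to both families. The hypotheses on k pass to the perturbed family by Lemma 2 in case (a), and by Theorem B(a) in case (c).

To prove (8), we may assume that X = Spec A is local, with closed point in $X_s$. Place the Koszul complex K in cohomological degrees −r, …, 0. For U ⊂ X open, let $1_U\in\mathbb H^0(U,K)$ be the hypercohomology class of $1\in K^0$.

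The following lemma reduces (8) to a statement away from $\bar Z$.

**Lemma 3.** Let F be closed, with $W\subset F\subset X_s$. Suppose depth $\mathcal O_{X,x}\ge r+1$ for all x ∈ F. Put $U=X\setminus(\bar Z\cup F)$. If $\pi^M1_U=0$, then (8) holds.

*Proof.* The depth condition gives $H^j_F(K^{-j})=0$ for 0 ≤ j ≤ r. Hence $\mathbb H^0_F(K)=0$. So $A/I=\mathbb H^0(X,K)$ injects into $\mathbb H^0(X\setminus F,K)$.

We have $X\setminus F=X_\eta\cup U$. The complex K is exact on $X_\eta\cap U$, where σ has no zeros. Mayer–Vietoris therefore gives an injection
$$A/I\hookrightarrow(A/I)[1/\pi]\oplus\mathbb H^0(U,K),\qquad h\mapsto(h,\ h\,1_U).$$
For h ∈ J, both components of the image of $\pi^Mh$ vanish. ∎

### Case (a)

Take $F=W\cup(X_s\cap\operatorname{Supp}\pi^N\mathcal O_Z)$. Its points have codimension at least r in $X_s$. So the depth condition follows from $S_r$ and flatness.

On U we have $\pi^N\in I$. Thus $\pi^N$ kills the cohomology sheaves $\mathcal H^{-j}(K)|_U$. The sheaf $\mathcal H^{-r}(K)|_U$ is zero, being a π-power torsion subsheaf of a line bundle.

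The hypercohomology spectral sequence now filters $\mathbb H^0(U,K)$ by subquotients of the r groups
$$H^j(U,\mathcal H^{-j}(K)),\qquad 0\le j\le r-1.$$
Each is killed by $\pi^N$. So $\pi^{rN}1_U=0$, and Lemma 3 applies. ∎

### Case (b)

Take F = W. The depth condition holds because X is Cohen–Macaulay. Then $U=X\setminus\bar Z$, and ρ is an isomorphism over $U_\eta$.

We use Grothendieck duality [Ha]. Since $\mathcal O_X$ is a dualizing complex, so is $\rho^!\mathcal O_X$. Its lowest cohomology sheaf lies in degree zero and is the reflexive sheaf $\omega=\mathcal O_Y(K_{Y/X})$. There is thus a trace map
$$\operatorname{tr}:R\rho_*\omega\to R\rho_*\rho^!\mathcal O_X\to\mathcal O_X,$$
which is the identity over $U_\eta$.

On $Y_U=\rho^{-1}(U)$, both $K_{Y/X}$ and $\mathcal E$ are supported in the special fiber. The hypothesis $Ma_\Gamma+c_\Gamma-rb_\Gamma\ge0$ therefore gives
$$\pi^M\in H^0(Y_U,\omega(-r\mathcal E)).$$

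Consider the subcomplex $L\subset\rho^*K$ with terms
$$L^{-j}=\textstyle\bigwedge^j\rho^*E^\vee\otimes\mathcal O_Y(-(r-j)\mathcal E).$$
Locally it is the Koszul complex of the nowhere vanishing section σ/g, where g is an equation of $\mathcal E$. It is therefore locally contractible, and L ⊗ ω is exact.

The section $\pi^M$ lies in the degree-zero term of L ⊗ ω. So its class in $\mathbb H^0(Y_U,\rho^*K\otimes\omega)$ is zero.

The projection formula and the trace send this class to $\operatorname{tr}(\pi^M)\,1_U$. We have $\operatorname{tr}(\pi^M)=\pi^M$, because this holds on the schematically dense open set $U_\eta$. Thus $\pi^M1_U=0$, and Lemma 3 applies. ∎

### Case (c)

Now A and A/π are regular local rings. Let $\Gamma_0$ be the strict transform of $X_s$. We first recall why
$$c_\Gamma\ge a_\Gamma\qquad\text{for }\Gamma\ne\Gamma_0.\tag{9}$$

By Zariski's lemma [Ko, Lemma 2.22], the divisor Γ appears after finitely many steps of localizing at its center and blowing up that center. The resulting schemes $X_j$ are regular. The strict transforms $T_j$ of $X_s$ are regular or empty. Put
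$$D_j=K_{X_j/X}+T_j-\operatorname{div}\pi,$$
so that $D_0=0$. Suppose the next center has codimension h ≥ 2, and that $T_j$ has multiplicity μ ≤ 1 there. Then $D_{j+1}$ is the pullback of $D_j$ plus h − 1 − μ times the exceptional divisor. So every $D_j$ is effective, which proves (9).

Write $\sigma=\pi^n\sigma^\circ$ with $\sigma^\circ\not\equiv0\pmod\pi$. Then $n=b_{\Gamma_0}\le\theta<k$, so M − n ≥ 0. The section $\sigma^\circ$ has the same J and the same Y as σ, and $b^\circ_\Gamma=b_\Gamma-na_\Gamma$.

For $\Gamma_0$ we have $b^\circ=c=0$. For every other Γ, (9) gives
$$\frac{rb^\circ_\Gamma-c_\Gamma}{a_\Gamma}\le r(\theta-n)-1\le k-1-rn\le M-n.$$
By (8) in case (b), applied to $\sigma^\circ$, we get $\pi^{M-n}J\subset I^\circ$. Multiplying by $\pi^n$ proves (8). ∎

## 6. Optimality and applications

### Proof of Theorem D

Let $X=\operatorname{Spec}R[y,x_1,\dots,x_{r-1}]$. Put l = n(r − 1) and $\varphi=x_1\cdots x_{r-1}$. For c ∈ {0, 1}, define
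$$\sigma_c=\Big(\pi^{n-1}\big((\pi-\varphi)y-c\pi^l\big),\ x_1^l,\ \dots,\ x_{r-1}^l\Big).$$
Then $\sigma_1\equiv\sigma_0\pmod{\pi^{rn-1}}$.

Modulo the $x_i^l$ we have $\varphi^l=0$. Hence $\pi^l=(\pi-\varphi)\psi$, where $\psi=\sum_{j=0}^{l-1}\pi^{l-1-j}\varphi^j$. So the ideal $(x_1^l,\dots,x_{r-1}^l,y-c\psi)$ defines the zeros of $\sigma_c$ on $X_\eta$. Its quotient is R-flat. Thus both sections are admissible, and
$$\lim Z_c=V(x_1^l,\dots,x_{r-1}^l,\ y-c\varphi^{l-1})\subset\mathbb A^r_\kappa.$$
These two schemes differ, because $\varphi^{l-1}\notin(x_1^l,\dots,x_{r-1}^l)$.

We compute θ for $\sigma_0$ using Lemma 1. Take an arc centered away from the origin, normalized by v(π) = 1, and suppose $v(\sigma_0)>n$. Then $v(x_i)>1/(r-1)$ for all i. So v(φ) > 1, and v(y) = 0. The first coordinate of $\sigma_0$ then has value exactly n, a contradiction. The arc $x_i=0$, y = 1 attains the value n. Hence θ = n. ∎

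### An example beyond the first-order theory

Let R = κ[[π]] and $\sigma=(x^2-\pi y,\ x^3)$ on $\mathbb A^2_R$. Along the whole line x = 0, the first-order term (−y, 0) lies in the normal cone of the special zero scheme. So the properness condition of Lazarsfeld and Fulton fails.

The blow-up is the hypersurface $x^3T_1=(x^2-\pi y)T_2$. In its special fiber, let Λ be the curve $x=T_2=0$, and put $w=T_1/T_2$. Let o be the origin of $\mathbb A^2_\kappa$. There are two components Γ.

- On $T_2=xT_1$ we have (a, b) = (1, 0) and $\sigma_\Gamma=x^2(1,x)$. So $\Delta_\Gamma=2\Lambda$.
- On x = 0, the relation $\pi y=x^2(1-wx)$ gives (a, b) = (2, 3) and $\sigma_\Gamma=y^3(w,1)^{\otimes2}$. So $\Delta_\Gamma=3p^{-1}(o)-2\Lambda$.

Thus [lim Z] = 3[o] and θ = 3/2. By Theorem B, the cycle is determined modulo π² after all. By Theorem C, the scheme $\lim Z=V(x^2,xy,y^2)$ is determined modulo π³. It is not determined modulo π², since $(x^2-\pi y,\ x^3-\pi^2)$ has limit $V(x-y^2,y^3)$.

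### A bound in terms of degrees

**Corollary.** Let 2 ≤ r ≤ n and D, e ≥ 1. Let $F_1,\dots,F_r$ be forms on $\mathbb P^n$ of degree at most D, with coefficients in κ[t] of degree at most e. Suppose they define a complete intersection over κ(t). Then $\theta\le reD^{r-1}$. Hence the flat limit at t = 0 is given by (3) with $k=r^2eD^{r-1}$, independently of n.

*Proof.* We use the intersection estimate of Ein and Lazarsfeld [EL]. Homogenize the $F_i$ to degree e in t. Let $\bar Y$ be the normalized blow-up of $\mathbb P^n\times\mathbb P^1$ along their ideal, with exceptional divisor $\mathcal E$. Let H and L be the pullbacks of $\mathcal O(1,0)$ and $\mathcal O(D,e)$. The class $Q=L-\mathcal E$ is globally generated and relatively ample.

Suppose the center of Γ has dimension n − i. Then i ≤ r − 1 by Lemma 1, and $\Gamma\cdot Q^iH^{n-i}\ge1$. Since H, L and Q are nef and $\mathcal E$ is effective,
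$$b_\Gamma\le\mathcal E\,Q^iH^{n-i}\le L\,Q^iH^{n-i}\le L^{i+1}H^{n-i}=(i+1)eD^i\le reD^{r-1}.$$
As $a_\Gamma\ge1$, this bounds θ. Now apply Theorem C(c). ∎
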